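\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{definition*}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}
\newtheorem*{theoremc*}{Theorem C}
\newtheorem*{theoremd*}{Theorem D}
\newtheorem*{corollary*}{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\arccot}{\operatorname{arccot}}

\title{Finsler surfaces with prescribed geodesics by a half-turn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finsler metric, path geometry, Crofton formula, Hilbert form}
\subjclass[2020]{53C60, 53C65, 53C22}

\begin{document}

\begin{abstract}
\'Alvarez Paiva and Berck described the reversible Finsler metrics on a surface
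that have a given family of curves as geodesics. We derive both directions of
their theorem from Cartan's homotopy formula for the rotation of tangent
directions through an angle $\pi$. We also give a direct proof of their
classification of the Finsler metrics on the two-sphere whose geodesics are
circles.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

This note is about the following inverse problem: {\sl given a family of curves
on a surface, one tangent to each line-element, find the Finsler metrics that
have these curves as geodesics.} Darboux~\cite{Darboux} solved it for integrands
defined near a single direction. The idea of measuring a curve by counting its
intersections with the curves of the family comes from Busemann, and was
developed by Pogorelov~\cite{Pogorelov}, Ambartzumian~\cite{Ambartzumian}, and
Alexander~\cite{Alexander}. \'Alvarez Paiva and Berck~\cite{AB} showed that this
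idea yields all the solutions in the class below. Our purpose is to give a
shorter proof.

\begin{definition*}
A {\sl Finsler metric\/} on $M$ is a function $F:TM\to[0,\infty)$, smooth away
from the zero section, such that $F(x,\lambda v)=|\lambda|F(x,v)$ for
$\lambda\in\R$ and the Hessian of $F^2(x,\cdot)$ is positive definite at every
$v\neq0$. Its {\sl geodesics\/} are the unparameterized regular extremals of
$\int F(\dot c)\,dt$.
\end{definition*}

The four theorems that follow are those of~\cite{AB}, and we keep their letters.

\medskip
\noindent{\sl Part I. Metrics with given geodesics.}
Let the space $PT^*M$ of contact elements of an $n$-manifold $M$ be smoothly
foliated by lifts of immersed hypersurfaces. Suppose that the leaves are the
fibers of a submersion $\pi_2$ from $PT^*M$ onto a manifold $\Gamma$.
Intersections are counted with multiplicity: $\#(\gamma\cap c)$ is the number of
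pairs $(t,\zeta)$ where $\zeta$ is a contact element at $c(t)$ with
$\pi_2(\zeta)=\gamma$.

\begin{theorema*}
Each smooth positive measure $\mu$ on $\Gamma$ determines a unique Finsler
metric $F$ such that, for all piecewise smooth curves $c$,
\begin{equation}\label{crofton}
\int F(\dot c(t))\,dt=\int_\Gamma\#(\gamma\cap c)\,d\mu(\gamma).
\end{equation}
\end{theorema*}

\begin{theoremb*}
When $n=2$, the assignment $\mu\mapsto F$ is a bijection from the smooth
positive measures on $\Gamma$ onto the Finsler metrics whose geodesics are the
curves of the family.
\end{theoremb*}

\begin{corollary*}
Given a path geometry on a surface, every point has a neighborhood carrying a
Finsler metric whose geodesics are the paths.
\end{corollary*}

Theorem~B (Theorem~3.3 in~\cite{AB}) is the main result. The original proof has
three separate parts. The metric is built as a Gelfand transform, and its
Hessian is computed with distributions. The curves are shown to be geodesics by
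counting intersections in Whitehead's convex neighborhoods~\cite{Whitehead}. The
converse is quoted from the general Crofton formula for Finsler
spaces~\cite{AB06}. Crampin, Mestdag, and Saunders~\cite[\S7]{CMS1} later
approached the problem, non-reversible case included, by prescribing the Hessian
of $F$ and then integrating it; see also Crampin~\cite{Crampin} and
Lang~\cite{Lang}. Closest to the present note is the description of such metrics
by closed two-forms, due to \'Alvarez Paiva~\cite{Alvarez} and developed
in~\cite{CMS2}. In~\cite[\S5]{CMS2} the metric is recovered from the two-form,
in dimension at least three, by integrating first along the fibers and then on
the base.

Our one new ingredient is the remark that on a surface the antipodal map of the
bundle of directions is, over each chart, the time-$\pi$ map of a flow.
Integrating Cartan's formula along this flow gives an operator $H$ such that
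$$
dH+Hd=\mathrm{id}\qquad\text{on odd forms.}
$$
Applied to the two-form defined by $\mu$, this identity produces the metric
together with its convexity and its geodesics. Applied to the Hilbert form of a
given metric, it proves the converse. The proof, in Sections~2 and~3, includes
Theorem~A for surfaces and otherwise uses only calculus and the area formula.
Theorem~A in higher dimensions is not needed for it and is proved in Section~5.

\medskip
\noindent{\sl Part II. Circles on the two-sphere.}
Let $S^2\subset\R^3$ be the unit sphere. For a function $\kappa:S^2\to\R$, let
$\gamma_\kappa(z)$ be the circle that runs counterclockwise around the center
$z$ with geodesic curvature $\kappa(z)$. Its radius is
$\arccot\kappa(z)\in(0,\pi)$.

\begin{theoremc*}
For smooth $\kappa$, the circles $\gamma_\kappa(z)$, $z\in S^2$, form a path
geometry if and only if $\kappa$ is odd and $\|\nabla\kappa\|<1+\kappa^2$. All
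path geometries on $S^2$ whose paths are circles are of this form.
\end{theoremc*}

\begin{theoremd*}
The Finsler metrics on $S^2$ whose geodesics are circles are exactly those given
by
$$
\int F(\dot c(t))\,dt=\int_{S^2}\#(\gamma_\kappa(z)\cap c)\,d\mu(z),
$$
where $\kappa$ is a smooth odd function with $\|\nabla\kappa\|<1+\kappa^2$ and
$\mu$ is a smooth positive measure on $S^2$.
\end{theoremd*}

In~\cite{AB} the circles are lifted to the three-sphere, and Theorem~C is
deduced from Gluck and Warner's classification of great circle
fibrations~\cite{GW}. In Section~4 we work with centers and radii instead, and
need no classification theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Odd forms and the half-turn}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M$ be a surface, not necessarily orientable, let $SM$ be its bundle of
oriented tangent directions, and let $a:SM\to SM$ reverse directions. Contact
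elements on a surface are tangent lines, so $PT^*M=SM/a$. A form $\omega$ on
$SM$ is {\sl odd\/} if $a^*\omega=-\omega$.

Over a chart $U$ we have $SU=U\times\R/2\pi\Z$, where $\theta$ stands for the
direction of $e_\theta=(\cos\theta,\sin\theta)$. Put
$n_\theta=(-\sin\theta,\cos\theta)$, $V=\partial/\partial\theta$, and
$$
\tau=\cos\theta\,dx^1+\sin\theta\,dx^2,\qquad
\eta=\eta_\theta=-\sin\theta\,dx^1+\cos\theta\,dx^2 .
$$
Both forms are odd. Since $\partial_\theta\tau=\eta$ and
$\partial_\theta\eta=-\tau$, any functions $f,g$ on $SU$ satisfy
\begin{equation}\label{vertical}
\iota_V\,d(f\tau+g\eta)=\partial_\theta(f\tau+g\eta)
=(f_\theta-g)\,\tau+(f+g_\theta)\,\eta .
\end{equation}
Let $R_t(x,\theta)=(x,\theta+t)$ be the flow of $V$. For a form $\omega$ on
$SU$ define
$$
H\omega=\frac12\int_{-\pi}^{0}R_t^*(\iota_V\omega)\,dt .
$$

\begin{lemma}\label{halfturn}
If $\omega$ is odd, then $\omega=dH\omega+Hd\omega$.
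\end{lemma}

\begin{proof}
Since $R_{-\pi}=a$, Cartan's formula gives
\[
2\omega=\omega-R_{-\pi}^*\omega
=\int_{-\pi}^0R_t^*(d\iota_V\omega+\iota_Vd\omega)\,dt
=2(dH\omega+Hd\omega).\qedhere
\]
\end{proof}

Now let $F:TM\to\R$ be smooth away from the zero section, with
$F(x,\lambda v)=|\lambda|F(x,v)$. Its {\sl Hilbert form\/}
$\alpha_F=\sum_iF_{v^i}\,dx^i$ is an odd one-form on $SM$ that does not depend
on the chart. We recall three textbook facts, with their proofs.

\begin{lemma}\label{hilbert}
Write $f(x,\theta)=F(x,e_\theta)$.
\begin{enumerate}
\item $\alpha_F=f\tau+f_\theta\eta$ and
$\iota_Vd\alpha_F=(f+f_{\theta\theta})\eta$.
\item $F$ is a Finsler metric if and only if $f>0$ and $f+f_{\theta\theta}>0$.
\item A regular curve is a geodesic if and only if its lift to $SM$ is tangent
to the kernel of $d\alpha_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\alpha_F(e_\theta)=f$ by Euler's identity and
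$\alpha_F(n_\theta)=f_\theta$ by the chain rule. Now use~\eqref{vertical}.

(2) The Hessian of $F(x,\cdot)$ at $e_\theta$ annihilates $e_\theta$, and its
contraction with $n_\theta$ is $\partial_\theta\alpha_F$. Hence it equals
$(f+f_{\theta\theta})\eta^2$, and the Hessian of $F^2/2$ is
$(f\tau+f_\theta\eta)^2+f(f+f_{\theta\theta})\eta^2$.

(3) Differentiating Euler's identity gives
$\sum v^i\,dF_{v^i}=\sum F_{x^i}\,dx^i$. So if $Y$ is the velocity of the lift,
$\iota_Yd\alpha_F=\sum\bigl(\frac{d}{dt}F_{v^i}-F_{x^i}\bigr)dx^i$, which is the
Euler--Lagrange expression.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Finsler metrics of a path geometry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A {\sl path geometry\/} on the surface $M$ is a smooth foliation of $PT^*M$ by
lifts of immersed curves, called {\sl paths.} We pull the foliation back to
$SM$. Over a chart it is then tangent to a vector field
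$$
X=\cos\theta\,\frac{\partial}{\partial x^1}
+\sin\theta\,\frac{\partial}{\partial x^2}+k(x,\theta)\,V,
\qquad a_*X=-X .
$$
If $\Omega$ is a two-form with $\iota_X\Omega=0$, then $\iota_V\Omega$
annihilates $V$ and $X$, so that
$$
\iota_V\Omega=\rho\,\eta
$$
for some function $\rho$. This function vanishes only where $\Omega$ does. Its
sign does not depend on the chart, because a change of chart multiplies both $V$
and $\eta$ by functions having the sign of the Jacobian.

\begin{definition}
A two-form $\Omega$ on $SM$ is {\sl admissible\/} if it is closed and odd,
$\iota_X\Omega=0$, and $\rho>0$.
\end{definition}

The next theorem makes no assumption on the space of paths.

\begin{theorem}\label{forms}
For any path geometry, $F\mapsto d\alpha_F$ is a bijection from the Finsler
metrics whose geodesics are the paths onto the admissible forms. Over a chart,
its inverse is given by
\begin{equation}\label{inverse}
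F(x,v)=\frac12\int_0^\pi|\eta_t(v)|\,\rho(x,t)\,dt .
\end{equation}
\end{theorem}

\begin{proof}
If the geodesics of $F$ are the paths, then $d\alpha_F$ is admissible by
Lemma~\ref{hilbert}. As $\iota_V\alpha_F=0$, Lemma~\ref{halfturn} reads
$\alpha_F=H(d\alpha_F)$. Thus $d\alpha_F$ determines $F$ over every chart.

Conversely, let $\Omega$ be admissible. Over a chart, set
$$
\alpha=H\Omega=\frac12\int_{\theta-\pi}^{\theta}\rho(x,t)\,\eta_t\,dt .
$$
Since $d\Omega=0$, Lemma~\ref{halfturn} reads $d\alpha=\Omega$. Write
$\alpha=f\tau+g\eta$. Then
$$
f(x,\theta)=\alpha(e_\theta)
=\frac12\int_{\theta-\pi}^{\theta}\rho(x,t)\sin(\theta-t)\,dt>0 .
$$
The function $\rho$ is $\pi$-periodic because $\Omega$ and $\eta$ are odd. So
$f(x,\theta)=F(x,e_\theta)$ with $F$ as in~\eqref{inverse}, and in particular
$F$ is smooth away from the zero section. Comparing $\iota_Vd\alpha=\rho\eta$
with~\eqref{vertical} gives
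$$
g=f_\theta,\qquad f+f_{\theta\theta}=\rho>0 .
$$
By Lemma~\ref{hilbert}, $\alpha=\alpha_F$ and $F$ is a Finsler metric. Its
geodesics are the paths, since the kernel of $d\alpha_F=\Omega$ is spanned by
$X$. By the first paragraph, the metrics obtained in different charts agree on
overlaps.
\end{proof}

\noindent{\bf Example.}
For straight lines in the plane, $\Omega=d\theta\wedge\eta$ is admissible. Here
$H\Omega=\tau$, and $F$ is the Euclidean metric.

\medskip
To obtain Theorem~B it only remains to express Theorem~\ref{forms} in terms of
measures.

\begin{proof}[Proof of Theorem B, and of Theorem A for surfaces]
Let $p:SM\to\Gamma$ be the submersion induced by $\pi_2$. The equation of
densities
$$
|\Omega|=2\,p^*\mu
$$
matches admissible forms bijectively with smooth positive measures on $\Gamma$.
Indeed, locally $2\mu=|\omega|$ for an area form $\omega$. The pullback
$p^*\omega$ is closed and has kernel $\R X$, and exactly one of $\pm p^*\omega$
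has $\rho>0$. These local choices define a global form $\Omega$. We have
$a^*\Omega=\pm\Omega$ because $p\circ a=p$, and the sign is negative because $a$
preserves $V$ and reverses $\eta$. Conversely, an admissible form satisfies
$\iota_X\Omega=0$ and ${\mathcal L}_X\Omega=0$, and $|\Omega|$ is invariant
under $a$. As the fibers of $\pi_2$ are connected, $|\Omega|$ descends to a
smooth positive density on $\Gamma$.

Let $F$ be the metric that Theorem~\ref{forms} assigns to $\Omega$. We
check~\eqref{crofton}, which clearly determines $F$. The paths through one point
form a null set, so both sides are additive under subdivision of $c$, and we may
assume that $c:I\to U$ is smooth and lies in a chart. Under the map
$$
I\times\R/\pi\Z\longrightarrow\Gamma,\qquad(t,\theta)\longmapsto p(c(t),\theta),
$$
the point $\gamma$ has $\#(\gamma\cap c)$ preimages, and $\mu$ pulls back to
$\frac12|\Omega(V,\dot c)|\,d\theta\,dt$. By the area formula
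and~\eqref{inverse},
\[
\int_\Gamma\#(\gamma\cap c)\,d\mu
=\frac12\int_I\int_0^\pi|\eta_\theta(\dot c)|\,\rho(c(t),\theta)\,d\theta\,dt
=\int_IF(\dot c)\,dt .\qedhere
\]
\end{proof}

For the Corollary we need an admissible form near one fiber of $SM$. As
in~\cite[\S7]{CMS1}, we obtain it from a cross-section to the paths.

\begin{proof}[Proof of the Corollary]
Center a chart at the given point, let $\phi_s$ be the flow of $X$, and set
$$
E(s,q,\psi)=\phi_s(q\,n_\psi,\psi),\qquad
|s|,|q|<\varepsilon,\quad\psi\in\R/2\pi\Z .
$$
The circle $s=q=0$ is mapped bijectively onto the fiber over the origin. Along
it, $DE$ sends $\partial_s,\partial_q,\partial_\psi$ to the basis $X,n_\psi,V$.
For small $\varepsilon$, therefore, $(s,q,\psi)$ are coordinates on a
neighborhood of that fiber. In these coordinates $X=\partial_s$, and
$a_*X=-X$ gives $a(s,q,\psi)=(-s,-q,\psi+\pi)$. So $\Omega=d\psi\wedge dq$ is
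closed and odd, and $\iota_X\Omega=0$. On the fiber,
$\rho=\Omega(V,n_\psi)=1$. Hence $\Omega$ is admissible over a small disc about
the origin, and Theorem~\ref{forms} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Families of circles on the two-sphere}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in Lie's sphere geometry (see~\cite{Cecil}), we regard an oriented circle as
a point $(z,r)$ of ${\mathcal C}=S^2\times(0,\pi)$, where $z$ is the center on
its left and $r$ is its radius. Its geodesic curvature is $\cot r$, and the
reversed circle is $(-z,\pi-r)$.

Let $N$ be the unit tangent bundle of $S^2$. For $u=(x,v)\in N$ put
$z_u(t)=\cos t\;x+\sin t\;(x\times v)$. The oriented circles having $u$ as a
positive tangent vector are
$$
\Phi(u,t)=(z_u(t),t),\qquad 0<t<\pi .
$$

\begin{lemma}\label{bundle}
The map $\Phi:N\times(0,\pi)\to{\mathcal C}$ is a circle bundle. Along the fiber
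over $(z,r)$ we have $\partial_t\Phi=(m,1)$, where $m$ runs through all unit
vectors of $T_zS^2$.
\end{lemma}

\begin{proof}
The map $u\mapsto(z_u(t),z_u'(t))$ is a quarter-turn followed by the geodesic
flow for time $t$. So $(u,t)\mapsto(z_u(t),z_u'(t),t)$ is a diffeomorphism of
$N\times(0,\pi)$, and it turns $\Phi$ into the projection
$(z,m,t)\mapsto(z,t)$.
\end{proof}

A set $\Sigma\subset{\mathcal C}$ that is invariant under reversal consists of
the oriented paths of a path geometry if and only if {\sl $\Phi^{-1}(\Sigma)$ is
the graph of a smooth function $N\to(0,\pi)$.} Indeed, this says that each $u$
is tangent to exactly one circle of $\Sigma$, and that the curvature of this
circle depends smoothly on $u$.

\begin{proof}[Proof of Theorem C]
For $r=\arccot\kappa$, the conditions on $\kappa$ become
\begin{equation}\label{radius}
r(-z)=\pi-r(z),\qquad\|\nabla r\|<1 .
\end{equation}

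Assume~\eqref{radius}. The graph $\Sigma$ of $r$ is invariant under reversal,
and $\Phi^{-1}(\Sigma)$ is the zero set of $t-r(z_u(t))$. As a function of $t$,
this is negative at $0$, is positive at $\pi$, and has positive derivative. It
therefore has a single zero, which depends smoothly on $u$. So $\Sigma$ is a
path geometry.

Conversely, let $\Sigma$ be the set of oriented paths of a path geometry made of
circles. Being a graph over $N$, the hypersurface $\Phi^{-1}(\Sigma)$ is
compact, connected, and transverse to $\partial_t$. It is also a union of fibers
of $\Phi$. By Lemma~\ref{bundle}, $\Sigma$ is a compact connected surface in
$\mathcal C$, transverse to every vector $(m,1)$ with $\|m\|=1$. Write its
tangent plane at a point as $b\,dr=\langle w,dz\rangle$. Transversality says
that $b\neq\langle w,m\rangle$ for all unit vectors $m$, that is, $\|w\|<|b|$.
In particular $b\neq0$, so the projection $\Sigma\to S^2$ is a local
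diffeomorphism. By compactness it is a covering, and since $S^2$ is simply
connected it is a diffeomorphism. Thus $\Sigma$ is the graph of a smooth
function $r$ with $\|\nabla r\|=\|w\|/|b|<1$. Invariance under reversal gives
the other half of~\eqref{radius}. Finally, if the paths were given as the
circles $\gamma_\kappa(z)$, then the graph of $r$ contains that of
$\arccot\kappa$, so the two functions coincide.
\end{proof}

\begin{proof}[Proof of Theorem D]
For a path geometry as in Theorem~C, Lemma~\ref{bundle} shows that
$N\cong\Phi^{-1}(\Sigma)\to\Sigma\cong S^2$ is a fibration whose fibers are the
lifted paths. It intertwines $a$ with $z\mapsto-z$, so Theorem~B applies with
$\Gamma=\R P^2$. The smooth positive measures on $\R P^2$ are exactly the
push-forwards of those on $S^2$. Since the geodesics of any Finsler metric form
a path geometry (Lemma~\ref{hilbert}), Theorems~B and~C give both inclusions.
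\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Remarks}
%%%%%%%%%%%%%%%%%%%%%%%

Theorem~A in higher dimensions also has a short proof. The cosine-transform
formula below is the one in~\cite{AB}. For convexity, we replace the computation
with distributions by the familiar device of splitting off a Euclidean ball.

\begin{proof}[Proof of Theorem A]
By uniqueness we may work in a chart, where contact elements are pairs
$(x,\pm\xi)$ with $\xi\in S^{n-1}$. The hyperplane $\xi\cdot dx=0$ is the direct
sum of the vertical space and $\ker D\pi_2$. Hence the value of $\pi_2^*\mu$ on
$v\in\R^n$ and an orthonormal vertical frame is $\rho(x,\xi)|\xi\cdot v|$, with
$\rho$ smooth and positive. As in Section~3, the area formula
gives~\eqref{crofton} for
$$
F(x,v)=\frac12\int_{S^{n-1}}|\xi\cdot v|\,\rho(x,\xi)\,d\xi .
$$
This function is smooth for $v\neq0$, because
$F(x,Ae_1)=\frac12\int|\xi_1|\,\rho(x,A\xi)\,d\xi$ is smooth in $x$ and
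$A\in SO(n)$. Fix $x$ and write $\rho=\varepsilon+(\rho-\varepsilon)$ with
$\varepsilon=\min\rho(x,\cdot)>0$. Then $F(x,\cdot)$ is a positive multiple of
the Euclidean norm plus a convex function. So its Hessian at $v$ is positive
semi-definite with kernel $\R v$, and the Hessian
$(dF)^2+F\operatorname{Hess}F$ of $F^2/2$ is positive definite.
\end{proof}

Our circles $\gamma_\kappa(z)$ are the same as those of~\cite{AB}. There they
are the images, under the Hopf map ${\bf q}\mapsto{\bf q}{\bf i}\bar{\bf q}$, of
the great circles ${\bf q}e^{t{\bf u}}$ with
${\bf u}=(\kappa{\bf i}+{\bf k})/\sqrt{1+\kappa^2}$. They are indexed by the
component of ${\bf q}\wedge{\bf q}{\bf u}$ in a sphere $S^2_+$ of bivectors.
Once $S^2_+$ is rescaled to unit radius, which is the normalization in which the
gradient condition is to be read, this component is
$z={\bf q}{\bf u}\bar{\bf q}$. The image
${\bf q}e^{t{\bf u}}{\bf i}e^{-t{\bf u}}\bar{\bf q}$ turns counterclockwise
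about $z$ at a distance $r$ with $\cos r=\langle{\bf u},{\bf i}\rangle$, that
is, $\cot r=\kappa$.

Reversibility is essential to the method, since Lemma~\ref{halfturn} holds only
for odd forms. The argument therefore does not address the questions on
non-reversible metrics raised at the end of~\cite{AB}. For work on that case
see~\cite{CMS1,Crampin,Lang}.

\end{document}
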